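\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\newcommand{\CC}{{\cal C}}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\title{A short proof of the generation theorem for non-4-colorable graphs with one crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak, Lidick\'y, and Mohar proposed a strengthening of the Four Color Theorem to graphs with one crossing.
Assuming it, they proved that three operations generate from $K_5$ all non-4-colorable graphs that consist of a
4-connected plane triangulation and one crossing edge. We give a short proof of this theorem.
\end{abstract}

By the Four Color Theorem~\cite{AH,AHK}, every drawing of a non-4-colorable graph in the plane has a crossing.
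The graph $K_5$ shows that one crossing can be enough, and there are infinitely many other minimal examples.
Dvo\v{r}\'ak, Lidick\'y, and Mohar suggested that all of them rely on vertices of degree four.
(All graphs are simple, and a triangle is \emph{separating} if deleting its vertices leaves a disconnected graph.)

\begin{conjecture}[{\cite[Conjecture 2]{DLM}}]\label{conj}
Let $G$ be a graph without separating triangles, drawn in the plane with one crossing.
If every vertex of degree at most four is an end of a crossed edge, then $G$ is 4-colorable.
\end{conjecture}

They checked the conjecture by computer up to 28 vertices; we neither use nor revisit this computation.
Their main theorem derives from the conjecture a recursive description of non-4-colorable graphs.
Let $\CC_0$ be the class of graphs $T+xy$, where $T$ is a 4-connected plane triangulation and $xuv$ and $yuv$ are
the two faces at an edge $uv$ of $T$. The three \emph{expansion} operations are described in Section~\ref{sec-redu}.

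\begin{theorem}[{\cite[Theorem 6]{DLM}}]\label{thm-main}
Assume Conjecture~\ref{conj}, and let $G\in\CC_0$ be non-4-colorable. Then there are graphs
$K_5=G_0,G_1,\ldots,G_m=G$ such that for $1\le i\le m$, the graph $G_i$ belongs to $\CC_0$, is not 4-colorable,
and is an expansion of $G_{i-1}$.
\end{theorem}

We give a shorter proof, which uses only the Four Color Theorem and standard facts about plane graphs.
We fix one critical subgraph $M$ of the whole graph and play two statements against each other.
First, every 4-cycle that encloses a vertex of $M$ also encloses a vertex of $M$ of degree four (Lemma~\ref{lem-core}).
Second, if no expansion can be undone, then every internal vertex $v$ of degree four is flanked by two 4-cycles,
each enclosing at least two vertices (Lemma~\ref{lem-butterfly}); this statement involves no colorings.
When $v\in V(M)$ is taken in an innermost 4-cycle, the flanking cycles enclose nothing of $M$.
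Then $v$ and two of its neighbors can be colored last, contrary to criticality.

Several ingredients come from~\cite{DLM}: the operations, the translation to precoloring extension, the two
constructions in Lemma~\ref{lem-hubs}, and the idea of examining two crossing short cycles through a vertex of
degree four inside a minimal 4-cycle. The Kempe change in Lemma~\ref{lem-core} is a short form of the first half
of \cite[Lemma 41]{DLM}, which serves a different purpose there. Similar reductions were used for
Eulerian triangulations by Eppstein and Mumford~\cite{EM}.
The saving comes from Lemmas~\ref{lem-core} and~\ref{lem-butterfly}. With them, we need none of the following parts
of~\cite{DLM}: the study of clique cuts and faces of subgraphs (Lemma~13), the bound on the number of forbidden
boundary colorings and its application (Corollary~17 and Lemma~35), the Kempe chain analysis of troublesome
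pentagons (Lemma~36), and the coloring analysis of degree-four vertices near the boundary (the first half of the proof of Theorem~38).

Section~\ref{sec-precol} proves the first of the two statements and Section~\ref{sec-redu} the second.
We combine them in Section~\ref{sec-gen}.

\section{Precoloring extension and vertices of degree four}\label{sec-precol}

Following~\cite{DLM}, we call a plane graph a \emph{weak $4$-candidate} if its outer face is bounded by a 4-cycle
(the \emph{outer cycle}), all other faces are triangles, and each triangle bounds a face. The vertices of the outer
cycle are \emph{external} and the others are \emph{internal}. A cycle $C$ in a plane graph $G$ \emph{encloses} the vertices
in the open disk that it bounds, and $G_C$ denotes the subgraph drawn in the closed disk.
A \emph{hub} is an internal vertex of degree four, and its \emph{rim} is the 4-cycle on its neighbors.

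In a weak $4$-candidate no triangle encloses a vertex. Hence internal vertices have degree at least four, and
\emph{every $4$-cycle that encloses a vertex is induced}; in particular, rims are induced. We use these facts without comment.
The only weak $4$-candidates with at most one internal vertex are the \emph{diamond} (a 4-cycle with a chord) and the
wheel $W_4$. We call these two \emph{trivial}.

For a weak $4$-candidate $H$ other than the diamond, let $H^\times$ be obtained by drawing both diagonals of the
outer cycle in the outer face. Thus $W_4^\times=K_5$.

\begin{observation}\label{obs-class}
The members of $\CC_0$ are exactly the graphs $H^\times$, where $H$ is a non-trivial weak $4$-candidate.
\end{observation}
\begin{proof}
Recall that a plane triangulation is 4-connected if and only if it has at least six vertices and all its triangles are facial.
Given $T+xy\in\CC_0$, take $H=T-uv$, with the 4-face as the outer face.
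Conversely, let $H$ be non-trivial, with outer cycle $x_1x_2x_3x_4$. If neither $H+x_1x_3$ nor $H+x_2x_4$ is
4-connected, then both pairs $x_1,x_3$ and $x_2,x_4$ have an internal common neighbor.
By planarity it is the same vertex, and so $H=W_4$, a contradiction.
\end{proof}

All colorings are proper and use colors from $\{1,2,3,4\}$. A coloring of a 4-cycle is \emph{bichromatic} if it uses
two colors and \emph{rainbow} if it uses four. Thus $H^\times$ is 4-colorable exactly when the rainbow
colorings of the outer cycle extend to $H$. The conjecture enters the proof through the following lemma.

\begin{lemma}\label{lem-hubs}
Assume Conjecture~\ref{conj}. Let $H$ be a weak $4$-candidate other than the diamond, and let $S$ be its set of hubs.
Then every non-bichromatic coloring $\psi$ of the outer cycle extends to $H-S$.
\end{lemma}
\begin{proof}
As long as there is a hub, delete it and fill its rim with a copy of the icosahedron minus an edge, glued along the
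boundary of its 4-face. Both glued cycles are induced, so the result is a weak $4$-candidate.
The new vertices have degree five and no degree decreases. Hence the process deletes only vertices of $S$, and ends
with a supergraph of $H-S$ without hubs. We can therefore assume that $S=\emptyset$.

Rainbow colorings extend in every weak $4$-candidate $F$ without hubs. This is clear for the diamond. Otherwise
$F^\times$ is 4-connected by Observation~\ref{obs-class}, and Conjecture~\ref{conj} applies to it.

It remains to consider the case that $\psi$ colors the outer cycle $x_1x_2x_3x_4$ by $1,2,1,3$.
If $\deg x_1=3$, give the internal neighbor of $x_1$ color $4$ and apply the rainbow case to $H-x_1$.
If $\deg x_1\ge 4$, add a vertex of color $4$ in the outer face, adjacent to $x_4$, $x_1$, and $x_2$.
This makes $x_1$ an internal vertex of degree at least five, so the rainbow case applies again. The resulting
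coloring has to give $x_1$ color $1$.
\end{proof}

Let $G$ be a weak $4$-candidate with outer cycle $K$, and let $\psi$ be a non-bichromatic coloring of $K$ that does
not extend to $G$. A \emph{$\psi$-core} is a minimal induced subgraph $M\supseteq K$ of $G$ to which $\psi$ does not
extend. Each vertex of $V(M)\setminus V(K)$ has degree at least four in $M$, as otherwise it could be colored last.
Note that the cycle in the next lemma need not be contained in $M$.

\begin{lemma}\label{lem-core}
Assume Conjecture~\ref{conj}, and let $M$ be a $\psi$-core of $G$. If a $4$-cycle $Q$ of $G$ encloses a vertex of $M$,
then it encloses a hub of $G$ that belongs to $M$.
\end{lemma}
\begin{proof}
Obtain $N$ from $M$ by deleting the vertices enclosed by $Q$ and adding the missing vertices and edges of $Q$.
Then $Q$ bounds a face of $N$. Since $M$ is induced, each added edge has an added end, and the added vertices have degree two.
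By the minimality of $M$, it follows that $\psi$ extends to a coloring $\varphi$ of $N$.

We claim that $\varphi$ can be chosen non-bichromatic on $Q$. Suppose that it colors $Q=y_1y_2y_3y_4$ by $1,2,1,2$.
An \emph{$ij$-chain} is a component of the subgraph of $N$ induced by the colors $i$ and $j$.
As $\psi$ is not bichromatic, the colors around $K$ cannot alternate both between $\{1,3\}$ and $\{2,4\}$ and between
$\{1,4\}$ and $\{2,3\}$. By symmetry, assume that they do not alternate between $\{1,3\}$ and $\{2,4\}$.
Then $K$ meets at most one $13$-chain and at most one $24$-chain. By planarity, $y_1$ and $y_3$ lie in different
$13$-chains, or $y_2$ and $y_4$ lie in different $24$-chains. One of these two chains misses $K$, and switching its colors proves the claim.

By Lemma~\ref{lem-hubs} for $G_Q$, the coloring $\varphi$ now extends to all vertices enclosed by $Q$ other than hubs.
Since $\psi$ does not extend to $M$, one of these hubs belongs to $M$.
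\end{proof}

\section{Reducing weak $4$-candidates}\label{sec-redu}

Throughout this section, $G$ is a non-trivial weak $4$-candidate. Let $v$ be a hub with rim $abcd$.
A cycle that contains the path $avc$ and avoids $b$ and $d$ encloses exactly one of $b$ and $d$.
We call such a cycle a \emph{barrier} for $avc$ if it has length four, or if it has length five and encloses at least
two vertices. Barriers for $bvd$ are defined symmetrically.

A \emph{butterfly} at $v$ is a pair of induced barriers of the form $avczp$ and $bvdzq$, where possibly $p=q$.
Its \emph{wings} are the 4-cycles $A=adzp$ and $B=bczq$; see Figure~\ref{fig}.
The definition is symmetric under exchanging $a,d,p$ with $b,c,q$.
If $r\ne d$ is a common neighbor of $a$ and $z$, for instance $r=p$, then the disks bounded by $avczr$ and $adzr$
differ by the three faces $avd$, $vcd$, and $cdz$. Hence
\begin{itemize}
\item[$(\star)$] either $avczr$ encloses exactly $d$ and the vertices enclosed by $adzr$, or $adzr$ encloses
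exactly $v$, $c$, and the vertices enclosed by $avczr$.
\end{itemize}

\begin{figure}
\begin{center}
\begin{tikzpicture}[scale=1.1,vx/.style={circle,draw,fill=white,inner sep=0pt,minimum size=4.5mm,font=\small}]
\begin{scope}
\coordinate (a) at (-1,0); \coordinate (b) at (1,0); \coordinate (v) at (0,0.7);
\coordinate (d) at (-0.6,1.5); \coordinate (c) at (0.6,1.5); \coordinate (z) at (0,3);
\coordinate (p) at (-2.4,1.8); \coordinate (q) at (2.4,1.8);
\filldraw[fill=black!12] (a)--(d)--(z)--(p)--cycle;
\filldraw[fill=black!12] (b)--(c)--(z)--(q)--cycle;
\draw (a)--(b) (c)--(d) (a)--(v)--(c) (b)--(v)--(d);
\foreach \x in {a,b,c,d,v,z,p,q} \node[vx] at (\x) {$\x$};
\node at (-1.35,1.6) {$A$}; \node at (1.35,1.6) {$B$};
\end{scope}
\begin{scope}[xshift=5.3cm]
\coordinate (a) at (0,0); \coordinate (d) at (-1.8,1.5); \coordinate (z) at (0,3);
\coordinate (r) at (2.6,1.5); \coordinate (v) at (-0.6,1.1); \coordinate (c) at (-0.6,1.9);
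\coordinate (b) at (0.3,1.1); \coordinate (q) at (1,1.9);
\filldraw[fill=black!12] (b)--(c)--(z)--(q)--cycle;
\draw (a)--(d)--(z)--(r)--cycle;
\draw (a)--(b) (c)--(d) (a)--(v)--(c) (b)--(v)--(d);
\foreach \x in {a,b,c,d,v,z,r,q} \node[vx] at (\x) {$\x$};
\node at (0.2,2) {$B$};
\end{scope}
\end{tikzpicture}
\end{center}
\caption{A butterfly as in Lemma~\ref{lem-butterfly} (left), and the situation of (R3) (right).}\label{fig}
\end{figure}

We use three \emph{reductions}, each with any cyclic labeling of the rim. After identifying two vertices, we suppress the resulting 2-faces.
\begin{itemize}
\item[(R1)] Suppose that $avc$ has no barrier. Delete $v$ and identify $a$ with $c$. Then delete each of $b$ and $d$ that
is now enclosed by a triangle.
\item[(R2)] Suppose that $d$ is a hub with rim $avcz$, that $a$ or $c$ is internal, and that $G-\{b,v,d,z\}$ has no path of
length at most three from $a$ to $c$. Delete $v$ and $d$, and identify $a$ with $c$.
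\item[(R3)] Suppose that there is a butterfly at $v$ and that some 4-cycle $adzr$ encloses $v$.
Replace everything drawn inside the wing $B$ by the edge $cq$.
\end{itemize}
If a reduction turns $G$ into $F$, then $G$ is an \emph{expansion} of $F$. If no reduction applies, then $G$ is \emph{irreducible}.

\begin{lemma}\label{lem-sound}
If $F$ is obtained from $G$ by a reduction, then $F$ is a weak $4$-candidate with fewer vertices and the same outer cycle $K$.
Every coloring of $K$ that extends to $F$ also extends to $G$.
\end{lemma}
\begin{proof}
In (R1), the vertices $a$ and $c$ are not both external. Otherwise they would be opposite on $K$, the absence of
barriers would give $K=abcd$, and $G$ would be $W_4$.
Thus in both (R1) and (R2) we identify opposite corners of a 4-face that are non-adjacent, are not both external, and have
no common neighbors except the other two corners. The result is a simple graph with outer cycle $K$ and all other faces triangles.
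A non-facial triangle can only come from a path of length three from $a$ to $c$ that avoids the other two corners.
In (R2) there is no such path. In (R1), such a path forms with $avc$ a 5-cycle that is not a barrier, and so
encloses only $b$ or only $d$. This vertex has degree three after the identification, and it is deleted.
Hence $F$ is a weak $4$-candidate.

Given a coloring of $F$, first color the deleted vertices of degree three, if any. Next, give $a$ and $c$ the color of the
identified vertex. Each deleted hub is adjacent to both $a$ and $c$, and so can be colored greedily.

Consider now (R3). The cycle $adzr$ encloses $v$, and hence also $b$ and $c$. So the barrier $bvdzq$ lies in its closed disk
and encloses $c$ rather than $a$. By $(\star)$ and its symmetric version, $B$ encloses a vertex, and the open disk bounded by $B$ lies
inside both $bvdzq$ and $avczr$. In particular, $F$ is smaller than $G$ and $cq\notin E(G)$.
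The neighbors of $c$ in $F$ are $b,v,d,z,q$, and $q$ is adjacent to neither $v$ nor $d$.
Hence the only new triangles are the faces $cqb$ and $cqz$, and $F$ is a weak $4$-candidate.

A coloring $\varphi$ of $F$ uses at most three colors on the rim of $v$. Let $C=avczr$ if $\varphi(a)=\varphi(c)$.
Otherwise $\varphi(b)=\varphi(d)$, and we let $C=bvdzq$. In $G_C-v$, identify the two neighbors of $v$ on $C$.
This gives a loopless planar graph in which $C-v$ has become a triangle, properly colored by $\varphi$.
By the Four Color Theorem and a permutation of colors, the coloring of $C-v$ extends to $G_C-v$.
Outside $C$ the graphs $F$ and $G$ agree, and we keep $\varphi$ there. Finally, we color $v$, two of whose neighbors have the same color.
\end{proof}

Let us match the reductions with the expansions defined in \cite[Section 3]{DLM}.
The inverse of (R1) is the \emph{decontraction of a $1$-contractible path}, and the inverse of (R2) is the \emph{decontraction of a bidiamond}.
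The inverse of (R3) is an \emph{amoeba expansion}: the vertices called $v_1,v_2,v_3,v_4,w,x,y,z$ there are our
$a,d,z,r,v,q,b,c$, and the \emph{eye} is bounded by $B$.

We can now describe the surroundings of every hub in an irreducible graph.

\begin{lemma}\label{lem-butterfly}
If $G$ is irreducible, then every hub $v$ has the following properties.
\begin{itemize}
\item[\textnormal{(a)}] All common neighbors of two opposite vertices of its rim, other than $v$, lie on the rim.
\item[\textnormal{(b)}] There is a butterfly at $v$ in which $avczp$ encloses $d$, $bvdzq$ encloses $c$, and each wing encloses at least two vertices.
\end{itemize}
\end{lemma}
\begin{proof}
Let $abcd$ be the rim of $v$. As (R1) does not apply, both $avc$ and $bvd$ have barriers.

We first show that no neighbor of $v$ is a hub. Suppose that $d$ is a hub with rim $avcz$. The cycle $abcz$ encloses $v$, so
$bz\notin E(G)$, and a barrier for $bvd$ has the form $bvdzq$. By symmetry, it encloses $c$ and not $a$. Then $c$ is internal and $bczq$
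encloses a vertex, so $cq\notin E(G)$. Also $aq\notin E(G)$, since otherwise $a$ would be joined to the whole barrier from the outside,
and one of the five resulting triangles would enclose $c$. Every path from $a$ to $c$ in $G-\{b,v,d,z\}$ passes through $q$, and so has length
at least four. Hence (R2) applies, a contradiction.

Now take any barriers for $avc$ and $bvd$. They cross at $v$, so they share another vertex $z$, which is not on the rim.
As they have length at most five, we can label the rim so that they contain the edges $cz$ and $dz$, respectively.
If $z$ were adjacent to $a$, then the faces $avd$, $vcd$, $czd$, and $zad$ would make $d$ a hub. Thus $az\notin E(G)$,
and symmetrically $bz\notin E(G)$. So both barriers have length five. Since they were arbitrary, no barrier has length four, which proves (a).
A chord of either barrier would give a barrier of length four, so the two form a butterfly $avczp$, $bvdzq$.

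As (R3) does not apply, no 4-cycle containing $adz$ or $bcz$ encloses $v$. By $(\star)$, the barriers enclose $d$ and $c$, respectively,
and each wing encloses a vertex. Moreover, $bp\notin E(G)$, as otherwise the faces $pab$, $abv$, $vbc$ and the disk
bounded by $avczp$ would form a disk bounded by $bczp$ and containing $v$. In particular, $p\neq q$. Since $a$ lies strictly
outside $B$, so does its neighbor $p$.

Finally, suppose that a wing, say $A$, encloses just one vertex $y$. Then $y$ is a hub with rim $adzp$, and $d$ has neighbors
$a,v,c,z,y$. The path $dyp$ has a barrier, and by (a) for $y$ it is a 5-cycle $dypts$. It avoids $a$ and $z$, so $s\in\{v,c\}$.
Hence $t$ belongs to $\{v,b,c\}$ or is enclosed by $B$. No such vertex is adjacent to $p$, a contradiction.
\end{proof}

\section{Generating non-4-colorable graphs}\label{sec-gen}

We are ready to combine Lemmas~\ref{lem-core} and~\ref{lem-butterfly}. As in~\cite{DLM}, the result covers precolorings
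with three colors as well as rainbow ones.

\begin{theorem}\label{thm-redu}
Assume Conjecture~\ref{conj}, and let $G$ be a non-trivial weak $4$-candidate. If some non-bichromatic coloring $\psi$ of
the outer cycle does not extend to $G$, then $G$ admits a reduction.
\end{theorem}
\begin{proof}
Suppose that $G$ is irreducible, and fix a $\psi$-core $M$. Consider the 4-cycles of $G$ that enclose at least two vertices,
at least one of them in $M$. The outer cycle is one of these: it is induced, so $M$ contains an internal vertex.
Let $Q$ be such a cycle enclosing the fewest vertices. By Lemma~\ref{lem-core}, $Q$ encloses a hub $v\in V(M)$. We claim that
\begin{itemize}
\item[$(\dagger)$] no vertex enclosed by $Q$ has two non-adjacent neighbors on $Q$.
\end{itemize}
Indeed, such a vertex $w$ would split the disk bounded by $Q$ into two disks bounded by 4-cycles. Either $v=w$, or one of
these cycles encloses $v$; by the choice of $Q$, it then encloses nothing else and is the rim of $v$.
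In both cases $v$ is adjacent to two opposite vertices of $Q$. By Lemma~\ref{lem-butterfly}(a), $Q$ is the rim of $v$,
and so encloses only one vertex. This contradiction proves $(\dagger)$.

Take the butterfly at $v$ given by Lemma~\ref{lem-butterfly}(b). We show that it lies in $G_Q$. The rim $abcd$ certainly does.
Suppose that $z\notin V(G_Q)$. Then $c$ and $d$ lie on $Q$, so $Q$ encloses $a$ by $(\dagger)$ for $v$.
Hence $p$ lies on $Q$, and the non-adjacent neighbors $d$ and $p$ of $a$ contradict $(\dagger)$.
Suppose next that $p\notin V(G_Q)$. Then $a$ and $z$ lie on $Q$, and by $(\dagger)$ so does $d$.
Thus $Q$ contains the path $adz$ and (R3) applies, a contradiction. Symmetrically, $q\in V(G_Q)$.
As $Q$ is induced, both wings lie in $G_Q$.

Each wing encloses at least two vertices and, by $(\star)$, does not enclose $v$. By the choice of $Q$, neither wing encloses a vertex of $M$.
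The vertices $v$, $c$, and $d$ are internal. Since internal vertices of $M$ have degree at least four in $M$, we have
$a,b,c,d\in V(M)$, and the neighborhoods of $c$ and $d$ in $M$ are exactly $\{b,v,d,z\}$ and $\{a,v,c,z\}$.

By the minimality of $M$, the coloring $\psi$ extends to a coloring $\varphi$ of $M-\{v,c,d\}$. Since $\varphi(a)\ne\varphi(b)$, we can assume by
symmetry that $\varphi(z)\ne\varphi(b)$. Give $d$ the color $\varphi(b)$. Both $c$ and $v$ have degree four in $M$ and are adjacent to $b$ and $d$,
so they can be colored greedily. Thus $\psi$ extends to $M$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Observation~\ref{obs-class}, $G=H^\times$ for a non-trivial weak $4$-candidate $H$, and a rainbow coloring $\psi$ of the outer cycle does not extend to $H$.
Repeated use of Theorem~\ref{thm-redu} and Lemma~\ref{lem-sound} gives weak $4$-candidates $H=H_m,\ldots,H_1,H_0$, each a reduction of
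the previous one, such that only $H_0$ is trivial and $\psi$ extends to none of them. Rainbow colorings extend to the diamond, so $H_0=W_4$.

Let $G_i=H_i^\times$. Then $G_0=K_5$, and $G_1,\ldots,G_m$ are non-4-colorable and belong to $\CC_0$ by Observation~\ref{obs-class}.
As in~\cite{DLM}, to expand $F^\times$ means to expand $F$ and keep the two crossing edges. Hence $G_i$ is an expansion of $G_{i-1}$ for $1\le i\le m$.
\end{proof}

\end{document}
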